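\documentclass[11pt,fleqn]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\rm(\roman*)}}
\setlist[enumerate,2]{label={\rm(\alph*)}}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}_+}
\newcommand{\RPP}{\mathbb{R}_{++}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XC}{\mathcal{X}}
\newcommand{\YC}{\mathcal{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PO}{\mathsf{P}}
\newcommand{\pinf}{+\infty}
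\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\scal}[2]{\langle#1\mid#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Argmin}{Argmin}

\begin{document}

\title{A Short Proof of the Consistency of Learning\\
by Composite Proximal Thresholding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Combettes, Salzo, and Villa proved that least-squares estimators over
a countable dictionary are consistent under a composite penalty that
combines hard constraints, a sparsity-promoting term, and a term
growing at least like an $r$th power, $1<r\leq 2$. We give a short,
self-contained proof of all parts of their theorem, including the
almost sure convergence of the coefficients in $\ell^r$. The sample is
handled by one variance computation, and the rest follows from the
inequality that defines the estimator. Total convexity,
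subdifferentials, Ekeland's principle, and exponential concentration
are not needed. The proof also relaxes the accuracy to which the
regularized empirical risk must be minimized.
\end{abstract}

\section{Introduction}

A basic requirement on a learning method is consistency: as data
accumulate, its output should approach the best predictor that the
model allows. This note concerns predictors
$f_u=\sum_{k\in\KK}\mu_k\phi_k$ built from an at most countable
dictionary $(\phi_k)_{k\in\KK}$. Given observations
$(x_i,y_i)_{1\leq i\leq n}$ and a parameter $\lambda>0$, the
coefficients $u=(\mu_k)_{k\in\KK}$ are chosen by approximately
minimizing
\begin{equation}
\label{e:problem}
\frac1n\sum_{i=1}^n\abs{f_u(x_i)-y_i}^2
+\lambda\sum_{k\in\KK}g_k(\mu_k),
\quad\text{where}\quad g_k=\iota_{C_k}+\sigma_{D_k}+h_k.
\end{equation}
The interval $C_k$ constrains the $k$th coefficient, the interval
$D_k$ thresholds it, and the convex function $h_k$ dominates a
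multiple of $\abs{\cdot}^r$. This model, which covers the elastic net
\cite{Zou05} and bridge regression \cite{Fu98}, is due to Combettes,
Salzo, and Villa \cite{CSV}. Their consistency theorem
\cite[Theorem~2.4]{CSV} extends the elastic net analysis of
\cite{Demo09}; a companion paper \cite{CSVb} treats Banach feature
spaces. Related theorems for quadratic and $\ell^1$ penalties appear
in \cite{Rast20} and \cite{Rast26}. They allow nonlinear forward
operators, but assume injectivity and a well-specified model, and do
not cover \eqref{e:problem}.

The proof in \cite{CSV} passes through the minimizer $u_\lambda$ of
the regularized population risk. It first studies the path
$\lambda\mapsto u_\lambda$. It then bounds the distance from the
estimator to $u_\lambda$ by means of a modulus of total convexity
imported from \cite{CSVb}, a representer and stability theorem,
Ekeland's variational principle, and Bernstein's inequality in Hilbert
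spaces. We dispense with $u_\lambda$, and thereby with all of these
steps. Our argument rests on two observations.
\begin{itemize}
\item
The empirical risk and the risk differ by at most
$\Delta_n(1+\norm{u}_2^2)$, where $\Delta_n$ is a random variable of
order $n^{-1/2}$ that does not depend on $u$ or $\lambda$. The
estimator has norm $O(\lambda^{-1/r})$. Comparing it with a fixed
vector therefore gives consistency as soon as
$\Delta_n/\lambda^{2/r}\to0$.
\item
To prove that the coefficients converge, we may pull the estimator
back, along a segment, into the unit ball around the target. The same
comparison then requires only $\Delta_n/\lambda\to0$, and Fatou's
lemma turns it into convergence in $\ell^r$.
\end{itemize}

Each device used here has a precedent; our contribution is to show
that together they yield the whole theorem. Comparison with a fixed
vector is the classical way to prove convergence of Tikhonov
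regularization \cite{Engl96}, also with random operators
\cite[Chapter~7]{Vapn98}. Writing the risk as a quadratic form in
$(u,-1)$ is the method of Greenshtein and Ritov \cite{Gree04}, and
Hilbert--Schmidt estimates of empirical second moments are used in
\cite{Demo09}. Localization along a segment is a convexity argument
found in Hjort and Pollard \cite{Hjor93} and van de Geer
\cite{Geer07}. Our use of Fatou's lemma adapts that of Grasmair,
Haltmeier, and Scherzer \cite[Lemma~2]{Gras08}.

Section~\ref{sec:setting} states the theorem and compares its
hypotheses with those of \cite{CSV}. Section~\ref{sec:stat} proves it,
using an elementary bound on $g_k$ given in Appendix~\ref{app:aux}.
The algorithmic results of \cite{CSV} are independent of the
consistency theorem and are not discussed.

\medskip\noindent
{\bfseries Notation.}
We write $\NN^*=\{1,2,\ldots\}$, $\RP=\left[0,\pinf\right[$, and
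$\RPP=\left]0,\pinf\right[$. The norm of $\ell^r(\KK)$ is
$\norm{\cdot}_r$, and $r^*=r/(r-1)$; recall that
$\norm{\cdot}_2\leq\norm{\cdot}_r$ when $r\leq2$. Scalar products are
written $\scal{\cdot}{\cdot}$. The class $\Gamma_0^+(\RR)$ consists of
the proper lower semicontinuous convex functions from $\RR$ to
$[0,\pinf]$. For $D\subset\RR$, the function $\iota_D$ equals $0$ on
$D$ and $\pinf$ elsewhere, and $\sigma_D(t)=\sup_{d\in D}dt$. Finally,
$\dom J=\{u\mid J(u)<\pinf\}$ and
$\Argmin^\varepsilon J=\{u\mid J(u)\leq\inf J+\varepsilon\}$.
Numbered references to \cite{CSV} and \cite{Gras08} follow the arXiv
versions.

\section{Problem setting and main result}
\label{sec:setting}

We work in the framework of \cite[Assumption~2.1]{CSV}.

\begin{assumption}
\label{ass}
Let $\XC$ be a measurable space, let $\YC\subset[-b,b]$ be a nonempty
interval, where $b\in\RP$, and let $P$ be a probability measure on
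$\XC\times\YC$ with first marginal $P_\XC$. The \emph{risk} of
$f\in L^2(P_\XC)$ is $R(f)=\int\abs{f(x)-y}^2\,\mathrm{d}P(x,y)$.
Let $\KK$ be at most countable, let $\kappa\in\RPP$, and let
$(\phi_k)_{k\in\KK}$ be measurable real functions on $\XC$ such that
$\Phi(x)=(\phi_k(x))_{k\in\KK}$ satisfies $\norm{\Phi(x)}_2\leq\kappa$
for every $x\in\XC$. Thus
\begin{equation}
A\colon\ell^2(\KK)\to L^2(P_\XC)\colon
u\mapsto f_u=\scal{u}{\Phi(\cdot)}
\end{equation}
is a bounded linear operator. Fix $r\in\left]1,2\right]$ and
$\eta\in\RPP$, and suppose the following.
\begin{enumerate}[label={\rm(\alph*)}]
\item
\label{a:a}
Each $C_k$ is a closed interval containing $0$.
\item
\label{a:b}
Each $D_k$ is a nonempty compact interval, and
$\sum_{k\in\KK}\dist(0,D_k)^{r^*}<\pinf$.
\item
\label{a:c}
Each $h_k\in\Gamma_0^+(\RR)$ satisfies $h_k(0)=0$ and
$h_k-\eta\abs{\cdot}^r\in\Gamma_0^+(\RR)$.
\item
\label{a:d}
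Each $h_k$ is finite on $C_k$.
\end{enumerate}
Set $g_k=\iota_{C_k}+\sigma_{D_k}+h_k$ and, for
$u=(\mu_k)_{k\in\KK}\in\ell^2(\KK)$,
\begin{equation}
F(u)=R(Au)\quad\text{and}\quad G(u)=\sum_{k\in\KK}g_k(\mu_k).
\end{equation}
Let $\C$ be the closure of $A(\ell^2(\KK)\cap\prod_{k\in\KK}C_k)$ in
$L^2(P_\XC)$. Let $(X_i,Y_i)_{i\in\NN^*}$ be independent random pairs
with law $P$ on a probability space $(\Omega,\mathfrak{A},\PO)$, and
let $\varepsilon\colon\RPP\to[0,1]$ tend to $0$ at $0^+$. For
$n\in\NN^*$ and $\lambda\in\RPP$, the estimator is any selection
\begin{equation}
\widehat{u}_{n,\lambda}\in
\Argmin^{\varepsilon(\lambda)}\big(\widehat{F}_n+\lambda G\big),
\quad\text{where}\quad
\widehat{F}_n(u)=\frac1n\sum_{i=1}^n\abs{f_u(X_i)-Y_i}^2.
\end{equation}
\end{assumption}

\begin{remark}\
\begin{enumerate}
\item
By Lemma~\ref{l:aux}, $G$ is well defined with values in
$\left]-\infty,\pinf\right]$.
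\item
Since $\dist(0,D_k)=\max\{(\inf D_k)_+,(\sup D_k)_-\}$, condition
\ref{a:b} is the one used in \cite[Remark~2.2 and Lemma~A.1]{CSV}. The
condition printed in \cite[Assumption~2.1]{CSV} has $(\inf D_k)_-$ in
place of $(\sup D_k)_-$, and it implies \ref{a:b}.
\item
Condition \ref{a:d} is part of the model of \cite{CSV}, whose
introduction takes $h_k$ to be real-valued, and it is used in the
proof of \cite[Proposition~3.2(i)]{CSV}. It cannot simply be omitted:
with one feature $\phi_1=1$, $Y_i=1$, $C_1=\RR$, $D_1=\{0\}$, and
$h_1=\iota_{\{0\}}$, every estimator is $0$ while the best predictor
in $\C$ is $1$. We use \ref{a:d} only for
Proposition~\ref{p:target}\ref{p:targetii}, which plays no role in
Theorem~\ref{t:main}\ref{t:iii}.
\end{enumerate}
\end{remark}

The function to be learned is described by the following standard
facts.

\begin{proposition}
\label{p:target}
Under Assumption~\ref{ass}, $R$ has a unique minimizer $f_\C$ on $\C$,
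and it has these properties:
\begin{enumerate}
\item
\label{p:targeti}
$(\forall u\in\dom G)\quad\norm{Au-f_\C}_{L^2}^2\leq F(u)-R(f_\C)$.
\item
\label{p:targetii}
$\inf F(\dom G)=R(f_\C)$.
\end{enumerate}
\end{proposition}

\begin{theorem}
\label{t:main}
Under Assumption~\ref{ass}, let $(\lambda_n)_{n\in\NN^*}$ be a
sequence in $\RPP$ with limit $0$, and set
$\widehat{u}_n=\widehat{u}_{n,\lambda_n}$ and
$\widehat{f}_n=A\widehat{u}_n$.
\begin{enumerate}
\item
\label{t:i}
If $1/(\lambda_n^{2/r}n^{1/2})\to0$, then
$\norm{\widehat{f}_n-f_\C}_{L^2}\to0$ in probability.
\item
\label{t:ii}
If $(\log n)/(\lambda_n^{2/r}n^{1/2})\to0$, then
$\norm{\widehat{f}_n-f_\C}_{L^2}\to0$ $\PO$-a.s.
\item
\label{t:iii}
Let $f_\C\in A(\dom G)$ and let $S=\Argmin_{\dom G}F$. Then $G$ has a
unique minimizer $u^\dag$ on $S$, and $Au^\dag=f_\C$. Suppose in
addition that $\varepsilon(\lambda_n)/\lambda_n\to0$.
\begin{enumerate}
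\item
\label{t:iiia}
If $1/(\lambda_nn^{1/2})\to0$, then
$\norm{\widehat{u}_n-u^\dag}_r\to0$ in probability.
\item
\label{t:iiib}
If $(\log n)/(\lambda_nn^{1/2})\to0$, then
$\norm{\widehat{u}_n-u^\dag}_r\to0$ $\PO$-a.s.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item
Theorem~\ref{t:main} contains \cite[Theorem~2.4]{CSV}. The conclusions
and the conditions on $(\lambda_n)_{n\in\NN^*}$ are the same. In
\cite{CSV} it is further required that
$\varepsilon(\lambda_n)/\lambda_n^{4/r}\to0$ in \ref{t:i}, that
$\varepsilon(\lambda_n)/\lambda_n^2\to0$ in \ref{t:iiia}, and that
$\varepsilon(\lambda_n)=O(1/n)$ in \ref{t:ii} and \ref{t:iiib}. In
both cases of \ref{t:iii}, those hypotheses imply
$\varepsilon(\lambda_n)/\lambda_n\to0$.
\item
The condition $\varepsilon(\lambda_n)/\lambda_n\to0$ cannot be
weakened. With one feature $\phi_1=0$ and $g_1=\abs{\cdot}^r$, we have
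$u^\dag=0$, and
$\widehat{u}_n=(\varepsilon(\lambda_n)/\lambda_n)^{1/r}$ is an
admissible estimator.
\item
The proof remains valid if the bounds $\kappa$ and $b$ are replaced by
the moment condition $\EE(\norm{\Phi(X_1)}_2^2+Y_1^2)^2<\pinf$.
\item
If the selections $\widehat{u}_n$ are not measurable, the proof gives
\ref{t:i} and \ref{t:iiia} in outer probability.
\end{enumerate}
\end{remark}

\section{Statistical analysis}
\label{sec:stat}

Assumption~\ref{ass} stands throughout this section. Adding a constant
to $G$ changes none of the objects in Proposition~\ref{p:target} and
Theorem~\ref{t:main}. We may therefore replace $g_k$ by $g_k+c_k$,
with $(c_k)_{k\in\KK}$ the summable family of Lemma~\ref{l:aux}, and
assume that
\begin{equation}
\label{e:growth}
(\forall k\in\KK)\quad g_k\geq\frac\eta2\abs{\cdot}^r,
\qquad\text{hence}\qquad
G\geq\frac\eta2\norm{\cdot}_r^r\geq\frac\eta2\norm{\cdot}_2^r.
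\end{equation}
We still have $G(0)<\pinf$. By \ref{a:c}, each $g_k$ is lower
semicontinuous and strictly convex on its domain, so $G$ is strictly
convex on its domain as well.

The first lemma constructs $u^\dag$ and gives a criterion for
convergence to it.

\begin{lemma}
\label{l:fatou}
Let $f_\C\in A(\dom G)$. Then $S=\{u\in\dom G\mid Au=f_\C\}$, and $G$
has a unique minimizer $u^\dag$ on $S$. Moreover,
$\norm{v_n-u^\dag}_r\to0$ for every sequence $(v_n)_{n\in\NN^*}$ in
$\dom G$ such that
\begin{equation}
\label{e:crit}
\norm{Av_n-f_\C}_{L^2}\to0\quad\text{and}\quad
\varlimsup G(v_n)\leq\inf G(S).
\end{equation}
\end{lemma}

\begin{proof}
The description of $S$ follows from
Proposition~\ref{p:target}\ref{p:targeti}. Set
$\gamma=\inf G(S)\in\RP$, and let $v_n=(\nu_{n,k})_{k\in\KK}$ satisfy
\eqref{e:crit}; a minimizing sequence for $G$ on $S$ is one example.
By \eqref{e:growth}, this sequence is bounded in $\ell^2(\KK)$. Pass
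to a subsequence converging weakly to some $v=(\nu_k)_{k\in\KK}$. Then
$Av=f_\C$ and $\nu_{n,k}\to\nu_k$ for every $k$, so Fatou's lemma
gives $G(v)\leq\gamma$. Thus $v$ minimizes $G$ on the convex set $S$.
By strict convexity it is the only minimizer, which we call $u^\dag$.

Since $\abs{s-t}^r\leq2\abs{s}^r+2\abs{t}^r$ for real $s$ and $t$, it
follows from \eqref{e:growth} that
\begin{equation}
g_k(\nu_{n,k})+g_k(\nu_k)-\frac\eta4\abs{\nu_{n,k}-\nu_k}^r\geq0.
\end{equation}
As $n\to\pinf$, the lower limit of the left-hand side is at least
$2g_k(\nu_k)$. Summing over $k$ and using Fatou's lemma again, we get
\begin{equation}
2\gamma\leq
\varliminf\Big(G(v_n)+\gamma-\frac\eta4\norm{v_n-u^\dag}_r^r\Big)
\leq2\gamma-\frac\eta4\varlimsup\norm{v_n-u^\dag}_r^r.
\end{equation}
Hence $\norm{v_n-u^\dag}_r\to0$ along the subsequence. Every
subsequence of the original sequence also satisfies \eqref{e:crit}, so
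the whole sequence converges.
\end{proof}

Here is the deterministic form of the theorem.

\begin{proposition}
\label{p:det}
Let $\lambda_n\in\RPP$, $\varepsilon_n\in\RP$, and $\delta_n\in\RP$
tend to $0$. For every $n\in\NN^*$, let $F_n\colon\ell^2(\KK)\to\RP$
be a convex function such that
\begin{equation}
\label{e:pert}
(\forall u\in\ell^2(\KK))\quad
\abs{F_n(u)-F(u)}\leq\delta_n\big(1+\norm{u}_2^2\big),
\end{equation}
set $J_n=F_n+\lambda_nG$, and let $u_n\in\Argmin^{\varepsilon_n}J_n$.
\begin{enumerate}
\item
\label{p:deti}
If $\delta_n/\lambda_n^{2/r}\to0$, then $\norm{Au_n-f_\C}_{L^2}\to0$.
\item
\label{p:detii}
If $f_\C\in A(\dom G)$ and $(\delta_n+\varepsilon_n)/\lambda_n\to0$,
then $\norm{u_n-u^\dag}_r\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Whenever $u\in\dom G$ and $J_n(v)\leq J_n(u)+\varepsilon_n$, we have
$v\in\dom G$, and Proposition~\ref{p:target}\ref{p:targeti} and
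\eqref{e:pert} give
\begin{equation}
\label{e:key}
\norm{Av-f_\C}_{L^2}^2+\lambda_nG(v)
\leq F(u)-R(f_\C)+\lambda_nG(u)+\varepsilon_n
+\delta_n\big(2+\norm{u}_2^2+\norm{v}_2^2\big).
\end{equation}

\ref{p:deti}: By \eqref{e:growth},
$(\eta/2)\lambda_n\norm{u_n}_2^r\leq J_n(u_n)
\leq J_n(0)+\varepsilon_n=O(1)$. Therefore
$\delta_n\norm{u_n}_2^2=O(\delta_n/\lambda_n^{2/r})\to0$. Taking
$v=u_n$ in \eqref{e:key} and recalling that $G\geq0$, we obtain
\begin{equation}
(\forall u\in\dom G)\quad
\varlimsup\norm{Au_n-f_\C}_{L^2}^2\leq F(u)-R(f_\C).
\end{equation}
The infimum of the right-hand side is $0$ by
Proposition~\ref{p:target}\ref{p:targetii}.

\ref{p:detii}: Set
\begin{equation}
v_n=u^\dag+\frac{u_n-u^\dag}{\max\{1,\norm{u_n-u^\dag}_r\}},
\quad\text{so that}\quad
\norm{v_n-u^\dag}_r=\min\{1,\norm{u_n-u^\dag}_r\}.
\end{equation}
Since $v_n$ lies on the segment from $u^\dag$ to $u_n$, convexity
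yields $J_n(v_n)\leq J_n(u^\dag)+\varepsilon_n$. Moreover,
$\norm{v_n}_2\leq\norm{u^\dag}_2+1$ and $F(u^\dag)=R(f_\C)$. With
$(u,v)=(u^\dag,v_n)$, inequality \eqref{e:key} thus becomes
\begin{equation}
\norm{Av_n-f_\C}_{L^2}^2+\lambda_nG(v_n)
\leq\lambda_nG(u^\dag)+o(\lambda_n).
\end{equation}
Both terms on the left are nonnegative, so \eqref{e:crit} holds.
Lemma~\ref{l:fatou} gives $\norm{v_n-u^\dag}_r\to0$, and hence
$\norm{u_n-u^\dag}_r\to0$.
\end{proof}

It remains to verify \eqref{e:pert} for the empirical risk. We use
Doob's inequality \cite[Section~14.6]{Will91}: if $(T_n)_{n\in\NN^*}$
is a nonnegative submartingale and $t\in\RPP$, then
$\PO[\max_{n\leq N}T_n\geq t]\leq(\EE T_N)/t$.

\begin{lemma}
\label{l:sample}
There exist nonnegative random variables $(\Delta_n)_{n\in\NN^*}$ such
that, everywhere on $\Omega$,
\begin{equation}
\label{e:dev}
(\forall u\in\ell^2(\KK))\quad
\abs{\widehat{F}_n(u)-F(u)}\leq\Delta_n\big(1+\norm{u}_2^2\big),
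\end{equation}
and such that $\EE\Delta_n^2=O(1/n)$ and, $\PO$-a.s.,
$\Delta_n=O((\log n)/n^{1/2})$.
\end{lemma}

\begin{proof}
Set $W_i=(\Phi(X_i),Y_i)\in\ell^2(\KK)\oplus\RR$ and
$c=\EE\norm{W_1}^4\leq(\kappa^2+b^2)^2$. For
$w\in\ell^2(\KK)\oplus\RR$, let $w\otimes w$ be the matrix of products
of the entries of $w$. It belongs to the separable Hilbert space of
square-summable matrices, and
$\scal{w\otimes w}{z\otimes z}=\scal{w}{z}^2$. Define
\begin{equation}
M_n=\sum_{i=1}^n\big(W_i\otimes W_i-\EE(W_i\otimes W_i)\big)
\quad\text{and}\quad\Delta_n=\frac{\norm{M_n}}{n}.
\end{equation}
For $w=(u,-1)$ we have
$\abs{f_u(X_i)-Y_i}^2=\scal{w\otimes w}{W_i\otimes W_i}$. Hence
$\widehat{F}_n(u)-F(u)=\scal{w\otimes w}{M_n}/n$, and \eqref{e:dev} is
the Cauchy--Schwarz inequality.

The summands of $M_n$ are i.i.d.\ and centered, so
\begin{equation}
\EE\big(\norm{M_{n+1}}^2\;\big|\;W_1,\ldots,W_n\big)
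=\norm{M_n}^2+\EE\norm{M_1}^2.
\end{equation}
Thus $(\norm{M_n}^2)_{n\in\NN^*}$ is a submartingale with
$\EE\norm{M_n}^2=n\EE\norm{M_1}^2\leq cn$. In particular,
$\EE\Delta_n^2\leq c/n$. Doob's inequality gives
$\PO[\max_{n\leq2^j}\norm{M_n}^2\geq j^22^j]\leq c/j^2$ for every
$j\in\NN^*$. Applying the Borel--Cantelli lemma and taking
$j=\lceil\log_2n\rceil$, we conclude that, $\PO$-a.s.,
$\norm{M_n}\leq(2n)^{1/2}\log_2(2n)$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:target}]
Let $f^\dag\in L^2(P_\XC)$ be the regression function, so that
$R(f)=\norm{f-f^\dag}_{L^2}^2+R(f^\dag)$. The unique minimizer of $R$
on the nonempty closed convex set $\C$ is then the projection $f_\C$
of $f^\dag$ onto $\C$.

\ref{p:targeti}: If $u\in\dom G$, then $Au\in\C$, and therefore
\begin{equation}
F(u)-R(f_\C)-\norm{Au-f_\C}_{L^2}^2
=2\scal{Au-f_\C}{f_\C-f^\dag}\geq0.
\end{equation}

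\ref{p:targetii}: Every $u\in\ell^2(\KK)\cap\prod_{k\in\KK}C_k$ is the
limit of its finitely supported truncations, which lie in $\dom G$ by
\ref{a:a} and \ref{a:d}. So $A(\dom G)$ is dense in $\C$, and the
claim follows from the continuity of $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:fatou} gives the existence and uniqueness of $u^\dag$,
and the identity $Au^\dag=f_\C$. Set
\begin{equation}
(e_n,\theta_n)=
\begin{cases}
\big(\norm{\widehat{f}_n-f_\C}_{L^2},\;\Delta_n/\lambda_n^{2/r}\big)
&\text{in cases \ref{t:i} and \ref{t:ii}};\\[1mm]
\big(\norm{\widehat{u}_n-u^\dag}_r,\;\Delta_n/\lambda_n\big)
&\text{in case \ref{t:iii}}.
\end{cases}
\end{equation}
By Lemma~\ref{l:sample}, $\theta_n\to0$ in probability in \ref{t:i}
and \ref{t:iiia}, and $\theta_n\to0$ $\PO$-a.s.\ in \ref{t:ii} and
\ref{t:iiib}. It therefore suffices to show that, for every
$t\in\RPP$, there exists $j\in\NN^*$ such that
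\begin{equation}
(\forall n\geq j)\quad[e_n>t]\subset[\theta_n>1/j].
\end{equation}
If this failed for some $t$, then for every $j$ we could choose
$n_j\geq j$ and $\omega_j\in\Omega$ with $e_{n_j}(\omega_j)>t$ and
$\theta_{n_j}(\omega_j)\leq1/j$. Proposition~\ref{p:det}, applied to
the realizations of $\widehat{F}_{n_j}$ and $\widehat{u}_{n_j}$ at
$\omega_j$ with parameters $\lambda_{n_j}$,
$\varepsilon(\lambda_{n_j})$, and $\Delta_{n_j}(\omega_j)$, would then
give $e_{n_j}(\omega_j)\to0$, a contradiction.
\end{proof}

\appendix

\section{An auxiliary estimate}
\label{app:aux}

The following bound is a variant of those in \cite[Lemma~A.1]{CSV}.

\begin{lemma}
\label{l:aux}
Under Assumption~\ref{ass}, the numbers
$c_k=(2/\eta)^{r^*-1}\dist(0,D_k)^{r^*}$ are summable, and
$g_k+c_k\geq(\eta/2)\abs{\cdot}^r$ for every $k\in\KK$.
\end{lemma}

\begin{proof}
Summability is condition \ref{a:b}. Let $d$ be the point of $D_k$
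nearest to $0$, and let $t\in\RR$. If
$\abs{d}\leq(\eta/2)\abs{t}^{r-1}$, then
$\abs{dt}\leq(\eta/2)\abs{t}^r$. Otherwise
$\abs{t}<(2\abs{d}/\eta)^{r^*-1}$, and so $\abs{dt}\leq c_k$. In
either case,
$g_k(t)\geq dt+\eta\abs{t}^r\geq(\eta/2)\abs{t}^r-c_k$.
\end{proof}

\end{document}
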